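\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\def\Na{\nabla}
\def\bNa{\overline{\nabla}}
\def\bD{\overline{D}}
\def\eps{\varepsilon}
\def\mH{\mathcal{H}}
\def\mB{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Dihedral Rigidity via a Confining Potential]{Dihedral Rigidity for Cubic Initial Data Sets via a Confining Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

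\begin{abstract}
We give a short, self-contained proof of Tsang's theorem that a 3 dimensional initial data set of cube type, with the interior and boundary dominant energy conditions and non-obtuse dihedral angles, embeds into Minkowski space with the boundary of a rectangular prism. We solve a Dirac equation on all of $\R^3$, with a large potential that confines the solution to the cube. The conditions on faces and edges then become pointwise inequalities for an explicit vector field. No boundary value problem is solved and no corner is smoothed.
\end{abstract}

\maketitle

\section{Introduction}

Non-negative scalar curvature should be detectable from the shapes of polyhedra. Gromov (\cite{Gro14} Section 2.2) made this precise as follows.

\begin{conj}[Dihedral rigidity]
A metric on a convex Euclidean polyhedron is flat if its scalar curvature is non-negative, its faces are weakly mean convex, and its dihedral angles nowhere exceed the Euclidean ones.
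\end{conj}

Li (\cite{Li0},\cite{Li1}) used minimal surfaces to prove this for several classes of polyhedra, and Chai and Kim (\cite{CK}) treated right-angled cubes by harmonic functions. Wang, Xie and Yu (\cite{WXY1},\cite{WXY2}) approach the general case through index theory on polyhedra. Brendle (\cite{Br}), Brendle and Wang (\cite{BW}) and Bi (\cite{Bi}) solve Dirac boundary value problems on smooth approximating domains, while Wang and Xie (\cite{WX}) combine such a smoothing with capillary hypersurfaces.

For initial data sets, Tsang (\cite{T} Theorem 1.3) obtained the following theorem. We state its conclusion in a slightly more explicit form.

\begin{thm}\label{main}
Suppose that an initial data set $(M^3,g,k)$ of cube type satisfies
\begin{enumerate}
\item the dominant energy condition $\mu\ge|J|$,
\item the boundary dominant energy condition $H\ge|\pi(\cdot,\nu)|$,
\item the bound $\pi/2$ from above on all dihedral angles.
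\end{enumerate}
Then there is an isometric embedding $f:M\to\R^{3,1}$ with second fundamental form $k$. Its image is the graph of a function which is defined on a rectangular prism $Q\subset\R^3$ and vanishes on $\p Q$. In particular, $\p M$ is isometric to $\p Q$. Moreover, all dihedral angles equal $\pi/2$.
\end{thm}

The proof in \cite{T} solves a nonlinear mixed boundary value problem for a spacetime harmonic function (\cite{HKK}) and studies its regularity at edges and vertices. It then uses stable free boundary MOTS and the rigidity case of a positive mass theorem with corners. The closest spinorial result is due to B\"ar, Brendle, Chow and Hanke (\cite{BBCH}); see also \cite{CW}. It covers convex polytopes in all dimensions, but assumes that the angles \emph{equal} the Euclidean ones. Its proof rests on smoothing and on an index theorem for boundary value problems.

Our proof does no analysis at the corners. We regard $M$ as $[-1,1]^3$ and extend $(g,k)$ arbitrarily to $\R^3$, keeping it Euclidean near infinity. Let $y(x)$ be the vector from the nearest point of the cube to $x$. For $2\times2$ matrix valued functions $\psi$, consider
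\begin{equation}\label{L}
L\psi:=D\psi-\tfrac12(\tr_gk)\,\psi+\lambda\,\psi\,(y_1\sigma_1+y_2\sigma_2+y_3\sigma_3),
\end{equation}
where $D$ is the Dirac operator and the $\sigma_i$ are the Pauli matrices. This operator deforms to a square root of the harmonic oscillator, which gives our only existence result.

\begin{lma}\label{existence}
For each $\lambda>0$ there is a non-zero $\psi\in H^1(\R^3)$ with $|x|\psi\in L^2(\R^3)$ and $L\psi=0$.
\end{lma}

The Lichnerowicz formula for $L$ has a bad term of order $\lambda$ outside $M$. We cancel it by completing a square with the vector field $\lambda N$, where $N=\sum y_i\nu_i$ and $\nu_i$ is the unit normal of the level sets of $x^i$. What remains is $\lambda^2(|y|^2-|N|^2)$ and a mean curvature term. To leading order, these have the right sign precisely by hypotheses (3) and (2). After an explicit correction of $N$, we let $\lambda\to\infty$ and obtain a parallel $\psi$ on $M$. The embedding is then given by $df(v)=\psi^*\gamma(v)\psi$, with $\gamma$ the Clifford multiplication.

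Several ingredients are borrowed. The use of spinors for initial data sets is due to Witten (\cite{W1}), and the connection is Sen's (\cite{Sen}). Matrix valued spinors and our limiting boundary condition appear in \cite{WXY1}, \cite{Br} and \cite{BBCH}. Embeddings are built from parallel spinors in \cite{BC} and \cite{BBCH}. Potentials as in \eqref{L} go back to \cite{Ca} and \cite{W2}; for their use in scalar curvature see \cite{CZ} and, on cubes, \cite{WXY3}. That a large exterior mass produces a boundary condition is known from the MIT bag model (\cite{ALMR},\cite{MOP},\cite{P}). To our knowledge, the new points are the use of such a limit for dihedral rigidity and the pointwise treatment of the angles in Lemma \ref{field}.

Section \ref{prelim} fixes the notation. Section \ref{formulae} contains the integral formula and the main estimate, and Section \ref{rigidity} completes the proof of Theorem \ref{main}. Lemma \ref{existence} is proved in Appendix \ref{app}.

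\section{Preliminaries}\label{prelim}

\begin{defn}
An initial data set of cube type is a compact manifold with corners $M$, identified with $[-1,1]^3$, together with a $C^2$ metric $g$ and a $C^1$ symmetric $(0,2)$-tensor $k$.
\end{defn}

In \cite{T} the data are $C^{2,\alpha}$ and $C^{1,\alpha}$, and the identification is only required to be Lipschitz and smooth on each stratum. This is no more general: a compact 3-manifold with corners which has the combinatorics of the cube, and is contractible with contractible faces, is diffeomorphic to the cube (\cite{Da}).

\begin{defn}
Let $K=\tr_gk$ and $\pi=k-Kg$. The energy and momentum densities are
$$\mu=\tfrac12(R_g+K^2-|k|^2),\qquad J=\dv\pi.$$
On a face, $\nu$ is the outward unit normal and $H=\dv_{\p M}\nu$.
\end{defn}

We use $g$ to view $J$ as a vector field and $k,\pi$ as endomorphisms.

\subsection{Extension of the data}
Extend $g$ and $k$ to $\R^3$ with the same regularity, so that $(g,k)=(g_{Euc},0)$ outside a compact set. No energy condition is required outside $M$. The letter $C$ denotes positive constants depending only on this extension. Define
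$$y_i=\sgn(x^i)\,(|x^i|-1)_+,\qquad \rho=\Big(\sum_i y_i^2\Big)^{1/2}.$$
Then $x-y$ is the Euclidean nearest point of $M$ to $x$, and $x^iy_i\ge|y_i|$. Using gradients and norms of $g$, put
$$\nu_i=\frac{\Na x^i}{|\Na x^i|},\qquad w_i=|\Na y_i|,\qquad N=\sum_iy_i\nu_i .$$
The outward normal of the face $\{x^i=\pm1\}$ is $\pm\nu_i$, and its mean curvature is $\pm\dv\nu_i$. We have $\Na y_i=w_i\nu_i$ almost everywhere, and $w_i\ge1/C$ where $y_i\neq0$.

\subsection{Spinors}
The Pauli matrices are Hermitian, trace free, and satisfy $\sigma_i\sigma_j+\sigma_j\sigma_i=2\delta_{ij}I$. Write $\sigma(z)=\sum z^i\sigma_i$ for $z\in\R^3$. Let $e_1,e_2,e_3$ be the $g$-orthonormal frame obtained from $\p_1,\p_2,\p_3$ by the Gram--Schmidt process, and let $\gamma(v)=\sum g(v,e_i)\sigma_i$.

We work with functions $\psi:\R^3\to\C^{2\times2}$, whose two columns are spinors, and with the real inner product $\la\varphi,\psi\ra=\operatorname{Re}\tr(\varphi^*\psi)$. Left multiplication by $\gamma(v)$ and right multiplication by $\sigma(z)$ are commuting symmetric operators, with squares $|v|^2$ and $|z|^2$. The spin connection and the Dirac operator are
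$$\Na_v\psi=d\psi(v)+\tfrac14\sum_{i,j}g(e_i,\Na_ve_j)\,\sigma_i\sigma_j\psi,\qquad D=\sum_i\gamma(e_i)\Na_{e_i}.$$
The connection matrix is skew-Hermitian and trace free, and $\gamma$ is parallel. For compactly supported $\psi$, the Lichnerowicz formula (\cite{LM} Theorem II.8.8) reads
\begin{equation}\label{Lich}
\int|D\psi|^2=\int|\Na\psi|^2+\tfrac14R_g|\psi|^2 .
\end{equation}
Unlabelled integrals are over $(\R^3,g)$. Finally, set
\begin{gather*}
\bNa_v=\Na_v-\tfrac12\gamma(kv),\qquad \bD=D-\tfrac12K,\qquad \beta_i=\gamma(\nu_i)\psi-\psi\sigma_i,\\
\mH=\{\psi\in H^1(\R^3,\C^{2\times2}):|x|\psi\in L^2\}.
\end{gather*}
With its natural norm, $\mH$ is a Hilbert space in which $C^\infty_c$ is dense, and $L\psi=\bD\psi+\lambda\psi\sigma(y)$ defines a bounded map $\mH\to L^2$.

\section{Integral Formulae}\label{formulae}

We begin with an identity which uses none of the hypotheses (1)--(3).

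\begin{lma}\label{identity}
For $\psi\in\mH$ and any compactly supported Lipschitz vector field $V$,
\begin{equation}\label{IF}
\begin{split}
\int|L\psi|^2={}&\int|\bNa\psi+V^\flat\otimes\psi|^2+\lambda\sum_i\int\Big(\tfrac12w_i|\beta_i|^2+Ky_i\la\beta_i,\psi\ra\Big)\\
&+\int \Big(q|\psi|^2+\la\gamma(W)\psi,\psi\ra\Big),
\end{split}
\end{equation}
where
$$q=\tfrac12\mu+\lambda^2\rho^2-|V|^2+\dv V-\lambda\sum_iw_i,\qquad W=-\tfrac12J+kV-\lambda KN.$$
\end{lma}

\begin{proof}
By density we may take $\psi\in C_c^\infty$. Expanding and integrating by parts,
\begin{align*}
\int|\bD\psi|^2&=\int|D\psi|^2+\tfrac14K^2|\psi|^2+\tfrac12\la\gamma(\Na K)\psi,\psi\ra,\\
\int|\bNa\psi|^2&=\int|\Na\psi|^2+\tfrac14|k|^2|\psi|^2+\tfrac12\la\gamma(\dv k)\psi,\psi\ra.
\end{align*}
With \eqref{Lich}, this gives Witten's formula
\begin{equation}\label{a}
\int|\bD\psi|^2=\int|\bNa\psi|^2+\tfrac12\mu|\psi|^2-\tfrac12\la\gamma(J)\psi,\psi\ra.
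\end{equation}
Since $2\la\bNa_V\psi,\psi\ra=V(|\psi|^2)-\la\gamma(kV)\psi,\psi\ra$, we also have
\begin{equation}\label{b}
\int|\bNa\psi|^2=\int|\bNa\psi+V^\flat\otimes\psi|^2+(\dv V-|V|^2)|\psi|^2+\la\gamma(kV)\psi,\psi\ra.
\end{equation}
The $1$-form $v\mapsto\la\gamma(v)\psi,\psi\sigma(y)\ra$ has divergence $2\la D\psi,\psi\sigma(y)\ra+\sum w_i\la\gamma(\nu_i)\psi,\psi\sigma_i\ra$. Hence
\begin{equation}\label{c}
\begin{split}
\int|L\psi|^2={}&\int|\bD\psi|^2+\lambda^2\rho^2|\psi|^2\\
&-\lambda\sum_i\int\Big(w_i\la\gamma(\nu_i)\psi,\psi\sigma_i\ra+Ky_i\la\psi\sigma_i,\psi\ra\Big).
\end{split}
\end{equation}
In \eqref{c}, substitute $\la\gamma(\nu_i)\psi,\psi\sigma_i\ra=|\psi|^2-\frac12|\beta_i|^2$ in the first summand and $\psi\sigma_i=\gamma(\nu_i)\psi-\beta_i$ in the second. Then insert \eqref{a} and \eqref{b}.
\end{proof}

From now on, assume the hypotheses of Theorem \ref{main}. The conditions on the faces and the edges are used only in the next lemma.

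\begin{lma}\label{field}
There is a compactly supported Lipschitz vector field $X$ such that, almost everywhere on $\R^3$,
\begin{gather}
|X-N|\le C\rho^2,\label{X1}\\
\dv X-\sum_iw_i-|\pi N|\ge-C\rho^2,\label{X2}\\
\rho^2-|X|^2\ge\min\{\rho^2,\rho^4\}.\label{X3}
\end{gather}
\end{lma}

\begin{proof}
\textbf{1.} \underline{Faces.} If $y_i\ne0$, then $x-y$ lies on the face with outward normal $\sgn(y_i)\nu_i$. By hypothesis (2), the Lipschitz function $\sgn(y_i)\dv\nu_i-|\pi\nu_i|$ is non-negative at $x-y$, so it is at least $-C\rho$ at $x$. Therefore
\begin{equation}\label{faces}
\dv N-\sum_iw_i-|\pi N|\ge\sum_i\big(y_i\dv\nu_i-|y_i||\pi\nu_i|\big)\ge-C\rho^2 .
\end{equation}

\textbf{2.} \underline{Edges.} If $i\neq j$ and $y_iy_j\ne0$, then $x-y$ lies on an edge, and hypothesis (3) says that $\sgn(y_iy_j)\,g(\nu_i,\nu_j)\le0$ there. Thus $y_iy_j\,g(\nu_i,\nu_j)\le C\rho|y_iy_j|$ at $x$. Let $m=\sum_{i\ne j}y_i^2|y_j|$. We have $\rho|y_iy_j|\le m$, because $\rho\le\sum|y_l|$ and $|y_1y_2y_3|\le(y_1^2+y_2^2)|y_3|$. It follows that
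\begin{equation}\label{edges}
|N|^2\le\rho^2+Cm.
\end{equation}

\textbf{3.} \underline{Correction.} Let $Z=\sum_j(\rho^2-y_j^2)\,x^j\p_j$. Note that $\rho^2-y_j^2$ does not depend on $x^j$, and that $g(\nu_i,\p_j)=\delta_{ij}/|\Na x^j|$. So on $\{\rho\le1\}$,
$$|Z|+|\dv Z|\le C\rho^2,\qquad g(N,Z)=\sum_j(\rho^2-y_j^2)\frac{x^jy_j}{|\Na x^j|}\ge\frac mC .$$
By \eqref{edges}, we can fix $A>0$ and then $B>0$ so that on $\{\rho\le1\}$,
$$|N-AZ|^2\le\rho^2+A^2|Z|^2\le\rho^2(1+B\rho^2).$$
Define
$$X=\eta\,(N-AZ),\qquad \eta=\big(1-(B+1)\rho^2\big)_+ .$$
Where $\eta>0$ we have $|X|^2\le\eta\rho^2(1+B\rho^2)\le\rho^2-\rho^4$, and elsewhere $X=0$. This proves \eqref{X3}. The bounds $1-\eta\le\min\{1,C\rho^2\}$ and $|N|\le C\rho$ give \eqref{X1}. Since $|\Na\eta|\le C\rho$ and $|\dv N|\le C$, we also get
$$|\dv X-\dv N|=\big|(\eta-1)\dv N-A\eta\dv Z+g(\Na\eta,N-AZ)\big|\le C\rho^2 .$$
Now \eqref{X2} follows from \eqref{faces}.
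\end{proof}

One more small vector field will compensate for the failure of the dominant energy condition just outside $M$. For small $\eps>0$, let $\xi=\sum x^j\p_j$ and put
\begin{equation}\label{V}
\lambda=\eps^{-5},\qquad Y=-\eps\,(1-\rho/\eps^2)_+\,\xi,\qquad V=\lambda X+Y .
\end{equation}

\begin{prop}\label{estimate}
If $\eps$ is small enough, every $\psi\in\mH$ with $L\psi=0$ satisfies
\begin{equation}\label{key}
\int|\bNa\psi+V^\flat\otimes\psi|^2+\frac\lambda4\sum_i\int w_i|\beta_i|^2+\int_{\R^3\setminus M}|\psi|^2\le C\eps\int_M|\psi|^2 .
\end{equation}
\end{prop}

\begin{proof}
Outside $M$ we have $\xi(\rho)=\sum x^jy_j/\rho\ge1$. Hence
$$|Y|\le C\eps,\qquad \dv Y\ge\eps^{-1}\mathbf 1_{\{0<\rho<\eps^2\}}-C\eps .$$
By \eqref{X1}, $g(X,\xi)\ge\rho/C-C\rho^2\ge0$ on the support of $Y$. So $g(X,Y)\le0$, and $|V|^2\le\lambda^2|X|^2+C\eps^2$. Furthermore,
\begin{gather*}
W=-\tfrac12J+\lambda\pi N+\lambda k(X-N)+kY,\\
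|Ky_i\la\beta_i,\psi\ra|\le\tfrac14w_i|\beta_i|^2+C\rho^2|\psi|^2 .
\end{gather*}
Insert these facts and Lemma \ref{field} into \eqref{IF}, and use $|\la\gamma(W)\psi,\psi\ra|\le|W||\psi|^2$. The result is
$$0\ge\int|\bNa\psi+V^\flat\otimes\psi|^2+\frac\lambda4\sum_i\int w_i|\beta_i|^2+\int U|\psi|^2,$$
where
$$U=\tfrac12(\mu-|J|)+\lambda^2\min\{\rho^2,\rho^4\}-C\lambda\rho^2+\eps^{-1}\mathbf 1_{\{0<\rho<\eps^2\}}-C\eps .$$
On $M$, hypothesis (1) gives $U\ge-C\eps$. Outside $M$, the function $\mu-|J|$ is bounded, and $C\lambda\rho^2\le\frac12\lambda^2\min\{\rho^2,\rho^4\}+\frac12C^2$ once $\lambda\ge2C$. If $\rho\ge\eps^2$, then $\frac12\lambda^2\min\{\rho^2,\rho^4\}\ge\frac12\eps^{-2}\ge\eps^{-1}$. Thus $U\ge\eps^{-1}-C\ge1$ on all of $\R^3\setminus M$, and \eqref{key} follows.
\end{proof}

\section{Dihedral Rigidity}\label{rigidity}

\subsection{A parallel spinor}

\begin{prop}\label{parallel}
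There is $\psi\in C^2(M,\C^{2\times2})$ with $\det\psi=1$ and $\bNa\psi=0$, such that
\begin{equation}\label{BC}
\gamma(\nu_i)\psi=\psi\sigma_i\quad\text{on the faces }\{x^i=\pm1\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\psi_\eps$ be given by Lemma \ref{existence} with $\lambda=\eps^{-5}$. By \eqref{key} it cannot vanish identically on $M$, so we normalise $\int_M|\psi_\eps|^2=1$. We have $|V|\le C\eps$ on $M$ and $|V|\le C$ on $\{\rho\le1/\lambda\}$. Hence \eqref{key} gives
$$\int_M|\bNa\psi_\eps|^2\le C\eps,\qquad \|\psi_\eps\|_{H^1(\{\rho<1/\lambda\})}\le C .$$
Let $F$ be one of the faces $\{x^i=\pm1\}$, and let $S$ be the slab of Euclidean thickness $1/\lambda$ attached to the outside of $F$. The fundamental theorem of calculus in $x^i$, together with \eqref{key}, shows that $\beta_i=\gamma(\nu_i)\psi_\eps-\psi_\eps\sigma_i$ satisfies
$$\int_F|\beta_i|^2\le C\lambda\int_S|\beta_i|^2+\frac C\lambda\int_S|\p_i\beta_i|^2\le C\eps .$$
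As $\eps\to0$, a subsequence of $\psi_\eps$ converges weakly in $H^1(M)$ and, by Rellich's theorem, strongly in $L^2(M)$. The limit $\psi$ is non-zero and satisfies $\bNa\psi=0$. It satisfies \eqref{BC} because the trace map is weakly continuous.

The equation $\bNa\psi=0$ has the form $\p_j\psi=\Gamma_j\psi$ with trace free $\Gamma_j\in C^1(M)$. Hence $\psi\in W^{1,6}\subset C^0$, and then $\psi\in C^2(M)$. By ODE uniqueness $\psi$ vanishes nowhere, and by Liouville's formula $\det\psi$ is constant. At a vertex, \eqref{BC} shows that $\ker\psi\subsetneq\C^2$ is invariant under $\sigma_1,\sigma_2,\sigma_3$. These have no common eigenvector, so $\ker\psi=0$. Multiplying $\psi$ by a complex constant, we obtain $\det\psi=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Identify $(t,z)\in\R^{3,1}$ with the Hermitian matrix $tI+\sigma(z)$. The Minkowski form $-t^2+|z|^2$ becomes $-\det$. With $\psi$ from Proposition \ref{parallel}, define
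$$n=\psi^*\psi,\qquad\theta(v)=\psi^*\gamma(v)\psi .$$

\textbf{1.} \underline{The immersion.} Since $\det\psi=1$, the map $T\mapsto\psi^*T\psi$ is a Lorentz transformation at each point. So $\theta$ maps each tangent space isometrically onto the orthogonal complement of the future unit timelike vector $n$. From $\Na_v\psi=\frac12\gamma(kv)\psi$ we get
$$(\Na_v\theta)(v')=\tfrac12\psi^*\big(\gamma(kv)\gamma(v')+\gamma(v')\gamma(kv)\big)\psi=k(v,v')\,n .$$
This is symmetric in $v$ and $v'$, so $\theta=df$ for some $f=(t,z):M\to\R^{3,1}$. Then $f$ is an isometric immersion with $\Na df=k\otimes n$, that is, with second fundamental form $k$.

\textbf{2.} \underline{The boundary.} Let $v$ be tangent to a face $\{x^i=\pm1\}$. By \eqref{BC} and its adjoint,
$$\theta(v)\sigma_i=\psi^*\gamma(v)\gamma(\nu_i)\psi=-\psi^*\gamma(\nu_i)\gamma(v)\psi=-\sigma_i\theta(v).$$
This means that $dt(v)=dz^i(v)=0$. Hence $t$ is constant on $\p M$, and we may assume that it is $0$. Likewise $z^i$ equals a constant $a_i^\pm$ on $\{x^i=\pm1\}$. On these faces we also have
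$$dz^i(\nu_i)=\tfrac12\tr(\theta(\nu_i)\sigma_i)=\tfrac12\tr(\psi^*\psi)>0,$$
so $dz^i$ is a positive multiple of $dx^i$ there. Along an edge, the matrices $\gamma(\nu_i)=\psi\sigma_i\psi^{-1}$ and $\gamma(\nu_j)=\psi\sigma_j\psi^{-1}$ anticommute. Thus the dihedral angle is $\pi/2$.

\textbf{3.} \underline{The embedding.} Since $|dz(v)|^2=|v|^2+dt(v)^2\ge|v|^2$, the differential $dz$ is invertible. Define $v_j$ by $dz^i(v_j)=\delta^i_j$, and let $x\in M$ with $x^j<1$. By Step 2, $v_j(x)$ is tangent to any face $\{x^i=\pm1\}$, $i\ne j$, containing $x$, and it points inward if $x^j=-1$. So $x+sv_j(x)\in M$ for small $s>0$, and $z^j$ is not maximal at $x$. Consequently $z^j$ attains its maximum exactly on $\{x^j=1\}$. In the same way, it attains its minimum exactly on $\{x^j=-1\}$.

Let $Q=\prod_j[a_j^-,a_j^+]$. We have shown that $z(M)\subset Q$ and $z^{-1}(\p Q)=\p M$. Hence $z:\mathring M\to\mathring Q$ is a proper local diffeomorphism. It is therefore a covering, and so a diffeomorphism. Its inverse is $1$-Lipschitz on the convex set $\mathring Q$, so it extends to a continuous map $Q\to M$, which is inverse to $z$ by continuity. Thus $f$ is an embedding onto the graph of $t\circ z^{-1}$, and it maps $\p M$ isometrically onto $\{0\}\times\p Q$. \qed

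\begin{rem}
Hypothesis (2) can be weakened to $H\ge|\tr_{\p M}k|$, the condition used in \cite{BBCH}. Write $\pi\nu_i=\pi(\nu_i,\nu_i)\nu_i+\tau_i$ with $\tau_i\perp\nu_i$. Then
$$2\la\gamma(\tau_i)\psi,\psi\ra=-\la\gamma(\tau_i)\beta_i,\gamma(\nu_i)\psi+\psi\sigma_i\ra .$$
So in Proposition \ref{estimate} the part $\lambda y_i\tau_i$ of $W$ can be absorbed in the same way as $\lambda Ky_i\la\beta_i,\psi\ra$. Only $\pi(\nu_i,\nu_i)=-\tr_{\p M}k$ then enters \eqref{faces}.
\end{rem}

\appendix
\section{Existence of solutions}\label{app}

We use two standard facts about bounded operators between Hilbert spaces. First, an operator that is bounded below up to a compact term has finite dimensional kernel and closed range. Second, the index of such an operator, a priori in $\mathbb Z\cup\{-\infty\}$, is unchanged by compact perturbations and by norm continuous deformations within this class (\cite{Ka} Theorems IV.5.17 and IV.5.26).

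\begin{proof}[Proof of Lemma \ref{existence}]
Fix $\lambda>0$. For $s\in[0,1]$, let $L_s:\mH\to L^2$ be the operator \eqref{L} for the data $((1-s)g_{Euc}+sg,\,sk)$. This family is norm continuous. Apply \eqref{IF} to these data with $V=0$. Apart from $|\bNa\psi|^2$ and $\lambda^2\rho^2|\psi|^2$, every integrand on the right is bounded by a constant times $|\psi|^2$. Since $\rho\ge|x|-\sqrt3$, we get
$$\|\psi\|_{\mH}\le C_\lambda\big(\|L_s\psi\|_{L^2}+\|\psi\|_{L^2}\big).$$
The inclusion $\mH\subset L^2$ is compact, so $\ind L=\ind L_0$. As $x-y$ is bounded, $L_0$ is a compact perturbation of the Bott--Dirac operator
$$\mB\psi=\sum_i\sigma_i\p_i\psi+\lambda\psi\sigma(x).$$
In particular $\mB$ has closed range and $\ind L=\ind\mB$.

The formal adjoint $\mB^\dagger\varphi=-\sum\sigma_i\p_i\varphi+\lambda\varphi\sigma(x)$ satisfies
$$\mB\mB^\dagger\varphi=(-\Delta+\lambda^2|x|^2)\varphi+\lambda\sum_i\sigma_i\varphi\sigma_i .$$
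The harmonic oscillator $-\Delta+\lambda^2|x|^2$ has a complete system of Schwartz eigenfunctions $h$, the Hermite functions, with eigenvalues at least $3\lambda$. The map $\varphi\mapsto\sum\sigma_i\varphi\sigma_i$ sends $I$ to $3I$ and $\sigma_j$ to $-\sigma_j$. Hence $hI$ and $h\sigma_j$ are eigenfunctions of $\mB\mB^\dagger$ with eigenvalues at least $2\lambda$, and so they lie in $\mB(\mH)$. They span a dense subspace of $L^2$, so $\mB$ is onto. Finally, $\mB(e^{-\lambda|x|^2/2}I)=0$. Therefore $\dim\ker L\ge\ind L=\ind\mB\ge1$.
\end{proof}

\end{document}
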